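\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Quasineutral limit of the Euler-Poisson system with supersonic outflow:\\ a proof without boundary layer expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of G\'erard-Varet, Han-Kwan and Rousset on the quasineutral limit of the isothermal Euler-Poisson system in a half-space, under the Bohm condition. No boundary layer is constructed, and one energy estimate suffices. The tangential velocity need not be small, and the initial data need not contain the sheath.
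\end{abstract}

\section{Introduction}

This note concerns a plasma that leaves its domain through a wall at supersonic speed. The domain is $\Om=\{x=(y,z)\in\R^2\times(0,\infty)\}$. The ion density $n>0$, the ion velocity $u$ and the electric potential $\phi$ solve
\begin{equation}\label{EP}
\left\{
\begin{aligned}
&\pa_t n+\dv(nu)=0,\\
&\pa_t u+u\cdot\na u+T^i\,\na\ln n=\na\phi,\\
&\eps^2\Delta\phi+e^{-\phi}=n,\qquad \phi|_{z=0}=\phi_b,
\end{aligned}
\right.
\end{equation}
where $T^i>0$ is the ion temperature and $\eps>0$ is the scaled Debye length. We fix a constant state $n_{ref}>0$, $u_{ref}=(0,0,w_{ref})$, and assume that $\phi_b+\ln n_{ref}\in H^\infty(\R^2)$. Setting $\eps=0$ gives $\phi=-\ln n$ and the Euler system
\begin{equation}\label{EI}
\pa_t n+\dv(nu)=0,\qquad \pa_t u+u\cdot\na u+(T^i+1)\na\ln n=0,
\end{equation}
with sound speed $c_s=\sqrt{T^i+1}$. Under the \emph{Bohm condition} $u_3|_{z=0}<-c_s$, this system admits no boundary condition. The wall potential is then reached across a layer of width $\eps$, the \emph{sheath}.

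In the absence of a boundary, the limit was justified by Cordier and Grenier \cite{CG}. G\'erard-Varet, Han-Kwan and Rousset treated impermeable walls and subsonic outflow in \cite{GHR1}, and the Bohm regime in \cite{GHR2}. In the latter paper they build a boundary layer expansion of arbitrary order and prove its stability by combining three weighted energy estimates. To our knowledge, no simpler proof has appeared since. For $\eps=1$, the stability of stationary sheaths is due to Suzuki \cite{Suz} and to Nishibata, Ohnawa and Suzuki \cite{NOS}, and to Suzuki and Takayama \cite{ST} for curved walls.

\subsection{Main result}

\begin{theorem}\label{main}
For every $M\ge1$ there are $\delta,\gamma,C>0$, depending only on $T^i$ and $M$, with the following property. Let $(n^0,u^0)$ solve \eqref{EI}, with $(n^0-n_{ref},u^0-u_{ref})\in C([0,T];H^s(\Om))$ and $s\ge11$. Assume that on $[0,T]$
\begin{equation}\label{bohm}
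|\ln n^0|+|u^0|\le M\ \text{ in }\Om,\qquad u^0_3\le-c_s-1/M\ \text{ on }\{z=0\},
\end{equation}
and
\begin{equation}\label{small}
|n^0-e^{-\phi_b}|\le\delta\ \text{ on }\{z=0\}.
\end{equation}
Then, for all sufficiently small $\eps$, system \eqref{EP} has a classical solution $(n^\eps,u^\eps,\phi^\eps)$ on $[0,T]$ with initial data $(n^0,u^0)|_{t=0}$, and
\begin{equation}\label{rate}
\sup_{[0,T]}\big\|(n^\eps-n^0,\,u^\eps-u^0,\,\phi^\eps+\ln n^0)\big\|_{L^2(\Om)}=O(\sqrt\eps).
\end{equation}
Moreover, on $[0,T]\times\Om$,
\begin{equation}\label{pointwise}
\big|(n^\eps-n^0,\,u^\eps-u^0,\,\phi^\eps+\ln n^0)\big|\le C\big(e^{-\gamma z/\eps}+\eps\big).
\end{equation}
\end{theorem}

This contains \cite[Theorem 1]{GHR2} (we use the numbering of the arXiv version). Indeed, a solution considered there satisfies \eqref{bohm} for some $M$, and the smallness threshold there also depends on such bounds. We drop the assumption that $(u^0_1,u^0_2)$ is small on the wall, and we take the same initial data for \eqref{EP} and \eqref{EI}.

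The proof differs from that of \cite{GHR2} in two respects.
\begin{enumerate}
\item \emph{The sheath is left inside the error term.} We impose the Dirichlet condition by an explicit lifting. This creates a residual of size $\delta$ near the wall, which does not tend to zero with $\eps$. The outflow damps it, provided that the weight in the energy grows like $e^{\mu z/\eps}$ until it reaches the value $\eps^{-2}$. Localizing the weight around each point of the wall, in space and in time, we get pointwise bounds that close the nonlinear argument.

\item \emph{One energy suffices.} We use a local conservation law whose flux is, up to small terms, at most $c_s$ times its density. The Bohm condition then gives the damping directly. The Poisson equation is never differentiated in time.
\end{enumerate}

Several ingredients are borrowed. Weights that turn convection into damping go back to Goodman \cite{Goo}, and are used for \eqref{EP} in \cite{Suz,NOS,GHR2}. The main part of our energy density is that of the second estimate of \cite{GHR2}, a paper which itself draws on \cite{NOS}. We add to it a small multiple of the classical null form $|\na v|^2-(\dv v)^2$. For $\eps=1$ and flows close to a constant, the effect of the wall potential is treated as a damped forcing in \cite{ST}. Finally, translating a weight is a standard way to get uniformly local bounds, see for instance \cite{MS}.

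\subsection{Overview}
Section \ref{sec2} provides the approximate solution, Section \ref{sec3} the linear estimate, and Section \ref{sec4} the proof of Theorem \ref{main}. In Section \ref{secBL}, which is not needed for Theorem \ref{main}, we check that the same estimate yields the refined stability result \cite[Theorem 3]{GHR2}. For this reason we work in $H^m$ with $m\ge3$ and $s\ge m+8$. Theorem \ref{main} uses only $m=3$.

The constants $c,C>0$ depend only on $T^i,M,m$. The constant $C_a$ may depend on all the data and fixed parameters, but never on $\eps$, on $t$, or on the function $\ell$ introduced in Section \ref{sec3}. We always take $\eps$ small, depending on the same quantities as $C_a$.

\section{The approximate solution}\label{sec2}

Put $\rho=\ln n$ and $\psi=-\phi$, and likewise $\rho^0=\ln n^0$, $\rho_{ref}=\ln n_{ref}$, $\psi_b=-\phi_b$. From now on we measure time and length in units of $\eps$. For a function $f$ of the original variables we write $\bar f(t,x)=f(\eps t,\eps x)$. System \eqref{EP} becomes, for $V=(\rho,u,\psi)$ and $0\le t\le T/\eps$,
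\begin{equation}\label{S}
\left\{
\begin{aligned}
&\pa_t\rho+u\cdot\na\rho+\dv u=0,\\
&\pa_tu+u\cdot\na u+\na(T^i\rho+\psi)=0,\\
&-\Delta\psi+e^\psi-e^\rho=0,
\end{aligned}
\right.
\qquad\qquad \psi|_{z=0}=\bar\psi_b .
\end{equation}
The limit is $V^0=(\bar\rho^0,\bar u^0,\bar\rho^0)$. Its derivatives of order $1$ to $m+2$ are bounded by $C_a\eps$.

An \emph{approximate solution} is a triple $V_a=(\rho_a,u_a,\psi_a)$ such that
$$V_a-(\rho_{ref},u_{ref},\rho_{ref})\in C([0,T/\eps];H^{m+2})\cap C^1([0,T/\eps];H^{m+1}),\qquad \psi_a|_{z=0}=\bar\psi_b.$$
Its \emph{residual} $R=(R_\rho,R_u,R_\psi)$ consists of the three left-hand sides of \eqref{S}, evaluated at $V_a$. We tile $\Om$ by the unit cubes $Q$ of the integer lattice, and set $z_Q=\inf_Q z$.

\begin{proposition}\label{app}
Let $m=3$ and assume \eqref{bohm}--\eqref{small} with $\delta\le e^{-M}/2$. There is an approximate solution with $(\rho_a,u_a)=(\bar\rho^0,\bar u^0)$ at $t=0$, such that at all times
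\begin{equation}\label{app1}
\|V_a-V^0\|_{H^4(Q)}\le C\delta e^{-z_Q}+C_a\eps^2,\qquad \|V_a-V^0\|_{L^2(\Om)}\le C_a/\eps .
\end{equation}
Its residual splits as $R=R'+R''$, with
\begin{equation}\label{app2}
\sum_{|\alpha|\le3}|\pa^\alpha R'|\le C B(t,y)e^{-z},\qquad \|R''\|_{H^3(\Om)}\le C_a\eps^{5/2},
\end{equation}
where $0\le B\le C\delta$ and $\|B(t)\|_{L^2(\R^2)}\le C_a/\eps$.
\end{proposition}

\begin{proof}
In the original variables, set $\zeta=e^{-\rho^0}\Delta\rho^0$ and solve, with zero initial data,
$$
\left\{
\begin{aligned}
&\pa_t\rho^1+u^0\cdot\na\rho^1+u^1\cdot\na\rho^0+\dv u^1=0,\\
&\pa_tu^1+u^0\cdot\na u^1+u^1\cdot\na u^0+(T^i+1)\na\rho^1=-\na\zeta .
\end{aligned}
\right.
$$
This linear hyperbolic system has a constant symmetrizer. We extend its coefficients and source to $\R^3$, solve it there, and restrict to $\Om$. This gives $(\rho^1,u^1)\in C([0,T];H^8)\cap C^1([0,T];H^7)$. Define
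$$\rho_a=\bar\rho^0+\eps^2\bar\rho^1,\qquad u_a=\bar u^0+\eps^2\bar u^1,\qquad \psi_*=\rho_a+\eps^2\bar\zeta,$$
and let $R''$ be the left-hand side of \eqref{S} at $(\rho_a,u_a,\psi_*)$. Its first two components are $\eps^5\,\overline{u^1\cdot\na(\rho^1,u^1)}$. In the third one, $-\Delta\psi_*+e^{\rho_a}(e^{\eps^2\bar\zeta}-1)$, the terms of order $\eps^2$ cancel by the choice of $\zeta$. Hence $R''=\eps^4\bar f$ with $f$ bounded in $H^3$, and $\|\bar f\|_{H^3}\le\eps^{-3/2}\|f\|_{H^3}$.

We now lift the boundary condition:
$$\psi_a=\psi_*+be^{-z},\qquad b=\bar\psi_b-\psi_*|_{z=0},\qquad B=\sum_{|\alpha|\le5}|\pa_y^\alpha b| .$$
In the original variables $b$ is bounded in $H^7(\R^2)$. Together with \eqref{small}, this gives $B\le C\delta+C_a\eps\le C\delta$ and $\|B\|_{L^2}\le C_a/\eps$, and then \eqref{app1}. Finally,
$$R'=R-R''=\Big(0,\ \na(be^{-z}),\ -\Delta(be^{-z})+e^{\psi_*}\big(e^{be^{-z}}-1\big)\Big)$$
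satisfies \eqref{app2}.
\end{proof}

\section{Linear stability}\label{sec3}

Assume \eqref{bohm}. Let $a=e^{-\bar\rho^0}$ and $D=\pa_t+u\cdot\na$, where $u$ is a given vector field close to $\bar u^0$. This section is devoted to the system
\begin{equation}\label{L}
\left\{
\begin{aligned}
&Dr+\dv v=f,\\
&Dv+\na(T^ir+\chi)=g,\\
&\chi-a\Delta\chi=r+h,
\end{aligned}
\right.
\qquad\qquad \chi|_{z=0}=0 .
\end{equation}

\subsection{The weights}
A \emph{weight} is a bounded positive function $w$ on $\Om$ with $|\na\ln w|\le1$. On each cube it is comparable to $w_Q=\inf_Qw$, so that
$$\|f\|_{k,w}^2:=\sum_{|\alpha|\le k}\int_\Om w\,|\pa^\alpha f|^2\quad\text{ is comparable to }\quad\sum_Qw_Q\|f\|_{H^k(Q)}^2 .$$
We can therefore estimate products cube by cube, using that $H^j(Q)\cdot H^k(Q)\subset H^k(Q)$ for $j\ge\max(k,2)$.

Let $0<\mu\le1/4$. We call a function $\ell(t,y)$ \emph{admissible} if
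$$\eps^4\le\ell\le\eps^{-2},\qquad |\na_{t,y}\ln\ell|\le\mu^2,$$
and we associate to it
\begin{equation}\label{weights}
\sigma=\ell e^{\mu z},\qquad \theta=\frac1{1+\eps^2\sigma},\qquad \eta=\theta\sigma,\qquad \om=\theta\eta,\qquad \eta^*=\frac{\eta}{\theta+\eps}.
\end{equation}
The weights $\eta$, $\om$ and $\eta^*$ will measure the energy, the damping and the sources respectively. The factor $\theta$ is close to $1$ where $\eta$ grows exponentially, and close to $0$ where $\eta$ has saturated at $\eps^{-2}$. Direct computation gives
\begin{equation}\label{w1}
\na_{t,x}\eta=\om\,\na_{t,x}\ln\sigma,\qquad \om\le\eta\le2\eta^*,\qquad \eta^*\le\min(\sigma,\eps^{-3}).
\end{equation}
The logarithmic gradients of $\theta,\eta,\om$ are at most $2\mu$, and that of $\eta^*$ is at most $4\mu$. Moreover,
\begin{equation}\label{w2}
\eta\le2\om\ \text{ for }z=0,\qquad \theta\le\eps^{-6}e^{-\mu/\sqrt\eps}\le\eps\ \text{ for }z\ge\eps^{-1/2}.
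\end{equation}

\begin{lemma}\label{ell}
Let $L\ge1$, and assume that $p\ge1/L$ and $\sup_Q\|p\|_{H^m(Q)}\le L$. Let $w$ be a weight with $|\na\ln w|^2\le1/L$. Then, for $\chi\in H^{m+2}\cap H^1_0$ and $0\le k\le m$,
$$\|\chi\|_{k+2,w}\le C(L,m)\,\|p\chi-\Delta\chi\|_{k,w}.$$
\end{lemma}

\begin{proof}
Let $G=p\chi-\Delta\chi$. We test with $w\chi$ and use $|\chi\na\chi\cdot\na w|\le\frac w2(|\na\chi|^2+\chi^2/L)$. This gives $\|\chi\|_{0,w}\le2L\|G\|_{0,w}$. Next, recall the local estimate for the Dirichlet Laplacian \cite[Chapter 8]{GT}:
\begin{equation}\label{loc}
\|\chi\|_{H^{k+2}(Q)}\le C\big(\|\Delta\chi\|_{H^k(Q^*)}+\|\chi\|_{L^2(Q^*)}\big),
\end{equation}
where $Q^*$ is the union of $Q$ and its neighbours. Summing over the cubes, we get $\|\chi\|_{k+2,w}\le C(L,m)(\|G\|_{k,w}+\|\chi\|_{k,w})$. The lemma follows by induction on $k$.
\end{proof}

\subsection{The energy estimate}

\begin{proposition}\label{lin}
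There is $\mu_0>0$, depending only on $T^i,M,m$, such that for each $\mu\le\mu_0$ there are $\beta_0,c_\mu,C_\mu>0$, depending only on $T^i,M,m,\mu$, with the following property. Let $\ell$ be admissible. Assume that, on a subinterval of $[0,T/\eps]$ and for some $A$ independent of $\eps$,
\begin{equation}\label{hypu}
\|u-\bar u^0\|_{H^m(Q)}\le\beta_0\theta_Q+A\eps\quad\text{for all }Q.
\end{equation}
Let $(r,v)\in C_tH^{m+1}\cap C^1_tH^m$ and $\chi\in C_tH^{m+2}$ solve \eqref{L} on this interval. Then there is an energy $E(t)$ such that $c_\mu\|(r,v)\|^2_{m,\eta}\le E\le C_\mu\|(r,v)\|^2_{m,\eta}$ and
\begin{equation}\label{linest}
\frac{dE}{dt}+c_\mu\|(r,v)\|_{m,\om}^2\le C_a\eps E+C_\mu\|(f,g,h)\|_{m,\eta^*}^2 .
\end{equation}
\end{proposition}

\begin{proof}
In this proof $C$ does not depend on $\mu$. We set $\kappa=\mu^2$ and $\lambda=1/(2M)$.

\medskip\noindent{\bf 1) The energy identity.}
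Let $P=T^ir+\chi$ and $d=\dv v$. Suppose for a moment that $a$ and $u$ are constant and that $f,g,h$ vanish. The first two equations of \eqref{L} give
\begin{align*}
\tfrac12D\big((T^i+1)r^2+|v|^2\big)+\dv(Pv)&=(\chi-r)\,d,\\
\tfrac12D\big(aT^i|\na r|^2+a\,d^2\big)+\dv(aT^id\,\na r)&=-a\,d\,\Delta\chi,\\
\tfrac12D\big(|\na v|^2-d^2\big)+\dv\big((\na P\cdot\na)v-d\,\na P\big)&=0 .
\end{align*}
The first two right-hand sides cancel by the third equation of \eqref{L}. Adding the first two identities and $a\kappa^2$ times the last one, we find $D\cE_0+2\dv\cF_0=0$, where
\begin{align*}
\cE_0&=(T^i+1)r^2+|v|^2+a\big(T^i|\na r|^2+(1-\kappa^2)d^2+\kappa^2|\na v|^2\big),\\
\cF_0&=Pv+aT^id\,\na r+a\kappa^2\big((\na P\cdot\na)v-d\,\na P\big).
\end{align*}

We return to the general case. For $|\alpha|\le m-1$, let $(r_\alpha,v_\alpha,\chi_\alpha)=\kappa^{|\alpha|}\pa^\alpha(r,v,\chi)$, and let $\cE_\alpha,\cF_\alpha$ be the above expressions evaluated at this triple. Summing over $|\alpha|\le m-1$, we define
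$$\cE=\sum\cE_\alpha,\qquad \cF=\sum\cF_\alpha,\qquad \cG=\sum|\na\chi_\alpha|^2,\qquad E=\int_\Om\eta\,\cE .$$
The density $\cE$ is comparable to $\sum_{|\alpha|\le m}|\pa^\alpha(r,v)|^2$, with constants depending on $\mu$. The derivatives of the solution satisfy the equations of \eqref{L} with sources
$$\pa^\alpha(f,g)-[\pa^\alpha,u\cdot\na](r,v)\quad(|\alpha|\le m),\qquad \pa^\alpha h+[\pa^\alpha,a]\Delta\chi\quad(|\alpha|\le m-1).$$
The computation above is pointwise and uses no boundary condition. It therefore yields $D\cE+2\dv\cF=\cR$. Here $\cR$ consists of products of these sources with derivatives of $(r,v)$ of order at most $m$, and of the terms in which $D$ or $\dv$ falls on $a$. The derivatives of $a$ are bounded by $C_a\eps$, and $\|\na u\|_{H^{m-1}(Q)}\le\beta_0\theta_Q+C_a\eps$. Writing $X_Q=\|(r,v)\|_{H^m(Q)}$, we obtain
$$\int_Q\big(|\cR|+\cE|\dv u|\big)\le CX_Q\Big(\|(f,g,h)\|_{H^m(Q)}+\beta_0\theta_QX_Q\Big)+C_a\eps X_Q\big(X_Q+\|\chi\|_{H^m(Q)}\big).$$
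We multiply by $\eta_Q$ and sum. For the source term we use Young's inequality with parameter $\beta_0(\theta_Q+\eps)$. For the last term, Lemma \ref{ell} with $p=1/a$ gives $\|\chi\|_{m,\eta}\le C\|(r,h)\|_{m,\eta}$ when $\mu_0$ is small. Hence
\begin{equation}\label{rem}
\int_\Om\eta\big(|\cR|+\cE|\dv u|\big)\le C\beta_0\|(r,v)\|^2_{m,\om}+C_a\eps E+\frac{C}{\beta_0}\|(f,g,h)\|^2_{m,\eta^*}.
\end{equation}
Integrating the identity against $\eta$, we get
\begin{equation}\label{id}
\frac{dE}{dt}=\int_\Om\big(\cE D\eta+2\cF\cdot\na\eta\big)+\int_{z=0}\eta\,\big(u_3\cE+2\cF_3\big)+\int_\Om\eta\,\big(\cR+\cE\dv u\big).
\end{equation}

\medskip\noindent{\bf 2) Treatment of the flux.}
By the Cauchy-Schwarz inequality, $|P|\le c_s(T^ir^2+\chi^2)^{1/2}$. For $\kappa$ small we also have $\sqrt{T^i}\le c_s(1-\kappa^2)$. The three terms of $\cF_0$ thus satisfy
\begin{gather*}
2|Pv|\le c_s\big(T^ir^2+\chi^2+|v|^2\big),\qquad 2aT^i|d\,\na r|\le c_s\,a\big(T^i|\na r|^2+(1-\kappa^2)d^2\big),\\
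2a\kappa^2\big|(\na P\cdot\na)v-d\,\na P\big|\le C\kappa\big(|\na P|^2+\kappa^2|\na v|^2\big)\le C\kappa\big(\cE_0+|\na\chi|^2\big).
\end{gather*}
The same bounds hold for each $\alpha$, so
$$2|\cF_\alpha|\le(c_s+C\kappa)\cE_\alpha+c_s(\chi_\alpha^2-r_\alpha^2)+C\kappa|\na\chi_\alpha|^2.$$
If $\alpha\ne0$, then $\chi_\alpha=\kappa\,\pa_j\chi_{\alpha'}$ for some $j$ and $\alpha'$, and hence $\chi_\alpha^2\le\kappa^2\cG$. Summing, we obtain
\begin{equation}\label{flux}
2|\cF|\le(c_s+C\kappa)\,\cE+c_s(\chi^2-r^2)+C\kappa\,\cG .
\end{equation}

\medskip\noindent{\bf 3) Treatment of the potential.}
We test the third equation of \eqref{L} with $\om\chi$. Since $|\na(a\om)|\le3\mu a\om$, we have $|\chi\na\chi\cdot\na(a\om)|\le a\om|\na\chi|^2+C\mu^2\om\chi^2$. It follows that $(1-C\mu^2)\|\chi\|_{0,\om}\le\|r+h\|_{0,\om}$, and therefore
\begin{equation}\label{pot1}
\int_\Om\om\,(\chi^2-r^2)\le C\mu\int_\Om\om\,\cE+C_\mu\|h\|^2_{0,\om}.
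\end{equation}
For $\cG$ a rough bound is enough. By \eqref{w2}, the trace inequality on each boundary cube, and Lemma \ref{ell},
\begin{equation}\label{pot2}
\begin{aligned}
\int_\Om\om\,\cG+\int_{z=0}\eta\,\cG&\le C\sum_{k=0}^{m-1}\kappa^{2k}\|\chi\|^2_{k+2,\om}\le C\sum_{k=0}^{m-1}\kappa^{2k}\|r+h\|^2_{k,\om}\\
&\le C\int_\Om\om\,\cE+C\|h\|^2_{m,\om}.
\end{aligned}
\end{equation}

\medskip\noindent{\bf Conclusion.}
By \eqref{bohm} and \eqref{hypu}, for $\beta_0$ small we have $u_3\le-c_s-\lambda$ in the region $z\le\eps^{-1/2}$. Outside this region, $\om\le\eps\eta$ by \eqref{w2}. Hence \eqref{w1} gives, in all of $\Om$,
$$D\eta\le\mu\om(u_3+C\mu)\le-\mu\,(c_s+\lambda-C\mu)\,\om+C\eps\eta,\qquad |\na\eta|\le\mu(1+\mu)\,\om .$$
Together with \eqref{flux}, \eqref{pot1} and \eqref{pot2}, this bounds the first integral in \eqref{id} by
$$-\mu(\lambda-C\mu)\int_\Om\om\,\cE+C\eps E+C_\mu\|h\|^2_{m,\om}.$$
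On the wall $\chi=0$, so \eqref{flux} gives $u_3\cE+2\cF_3\le(C\kappa-\lambda)\cE+C\kappa\cG\le C\mu^2\cG$. By \eqref{pot2}, the second integral in \eqref{id} is at most $C\mu^2\big(\int_\Om\om\cE+\|h\|_{m,\om}^2\big)$. For $\mu_0$ small, these two integrals therefore provide the damping $-\frac12\mu\lambda\int_\Om\om\cE$. We finally take $\beta_0$ small, depending on $\mu$, so that half of this damping absorbs the first term on the right of \eqref{rem}. This proves \eqref{linest}.
\end{proof}

\section{Nonlinear stability}\label{sec4}

\subsection{Local existence}
The next two lemmas are standard, and $\eps$ is fixed in both.

\begin{lemma}\label{poisson}
For $\rho\in\rho_{ref}+H^m(\Om)$, the Poisson problem in \eqref{S} has a unique solution $\psi=\Psi(\rho)\in\rho_{ref}+H^{m+2}(\Om)$. If $\sup_Q\|\rho\|_{H^m(Q)}+\|\bar\psi_b\|_{C^{m+2}}\le L$, then
$$\sup_Q\|\psi\|_{H^m(Q)}\le C(L,m),$$
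and for two such densities $\|\Psi(\rho)-\Psi(\rho')\|_{H^{k+2}}\le C(L,m)\|\rho-\rho'\|_{H^k}$, $0\le k\le m$.
\end{lemma}

\begin{proof}
Let $L_0=\max(\|\rho\|_{L^\infty},\|\psi_b\|_{L^\infty})$, and replace $\psi\mapsto e^\psi$ by its tangent lines outside $[-L_0,L_0]$. The modified problem is solved in $\rho_{ref}+H^1$ by minimizing a strictly convex coercive functional. Testing with $(\pm\psi-L_0)_+$ shows that $|\psi|\le L_0$, so $\psi$ solves the original problem. Elliptic regularity for $\Delta\psi=e^\psi-e^\rho$ gives $\psi-\rho_{ref}\in H^{m+2}$. Repeated use of \eqref{loc} for $\psi-\bar\psi_b$ gives the bound on cubes. The difference $\chi$ of two solutions $\psi,\psi'$ satisfies $p\chi-\Delta\chi=e^\rho-e^{\rho'}$, with $p=\int_0^1e^{\psi'+\tau\chi}d\tau$. Lemma \ref{ell} with $w=1$ gives the last estimate, and uniqueness.
\end{proof}

\begin{lemma}\label{local}
For initial data in $(\rho_{ref},u_{ref})+H^{m+1}(\Om)$, system \eqref{S} has a solution with
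$$(\rho-\rho_{ref},u-u_{ref})\in C([0,t_*];H^{m+1})\cap C^1([0,t_*];H^m),\qquad \psi-\rho_{ref}\in C([0,t_*];H^{m+2}).$$
The time $t_*>0$ depends on the initial data only through a bound for the $H^m$ norm of $(\rho-\rho_{ref},u-u_{ref})|_{t=0}$.
\end{lemma}

\begin{proof}
We use the classical local theory of symmetric hyperbolic systems (\cite{Kato}, \cite[Chapter 2]{Maj}) in the following form. Let $A_j(Z)$ be symmetric matrices, affine in $Z$. Let $\mathcal N:H^m(\R^3)\to H^{m+1}(\R^3)$ be Lipschitz on bounded sets, both for these norms and from $L^2$ to $L^2$. Then, for $Z(0)\in H^{m+1}$, the system $\pa_tZ+\sum A_j(Z)\pa_jZ=\mathcal N(Z)$ has a solution in $C_tH^{m+1}\cap C^1_tH^m$, on a time interval depending only on a bound for $\|Z(0)\|_{H^m}$.

Let $\mathsf E$ be a Sobolev extension operator from $\Om$ to $\R^3$. We take $Z=(\sqrt{T^i}(\rho-\rho_{ref}),u-u_{ref})$, extend its initial value by $\mathsf E$, and solve the first two equations of \eqref{S} on $\R^3$ with $\na\psi$ replaced by $\mathsf E\na\Psi(\rho|_\Om)$. The assumptions on $\mathcal N$ hold by Lemma \ref{poisson}. The restriction to $\Om$ solves \eqref{S}.
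\end{proof}

\subsection{The estimate for the error}
Let $V_a$ be an approximate solution, and let $V$ be a solution of \eqref{S} on $[0,t_1]\subset[0,T/\eps]$ with the regularity of Lemma \ref{local}. The error $W=(r,v,\chi)=V-V_a$ satisfies $\chi|_{z=0}=0$ and
$$p\chi-\Delta\chi=qr-R_\psi,\qquad p=\int_0^1e^{\psi_a+\tau\chi}\,d\tau,\qquad q=\int_0^1e^{\rho_a+\tau r}\,d\tau .$$
Hence it solves \eqref{L}, where $u$ is the velocity of $V$ and
\begin{equation}\label{sources}
f=-v\cdot\na\rho_a-R_\rho,\qquad g=-v\cdot\na u_a-R_u,\qquad h=(1-ap)\chi+(aq-1)r-aR_\psi .
\end{equation}

Suppose that $\|V_a-V^0\|_{H^{m+1}(Q)}+\|r\|_{H^m(Q)}\le1$ for all $Q$. By Lemma \ref{poisson}, $p\ge c$ and $\|(p,q)\|_{H^m(Q)}\le C$. After decreasing $\mu_0$, Lemma \ref{ell} then gives
\begin{equation}\label{chi}
\|\chi\|_{m+2,w}\le C\|(r,R)\|_{m,w}\qquad\text{for }w=1,\ \eta,\ \om .
\end{equation}
We now fix $\mu\le\mu_0$, and allow $c$ and $C$ to depend on it.

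\begin{proposition}\label{nonlin}
There is $\beta>0$, depending only on $T^i,M,m,\mu$, with the following property. Let $\ell$ be admissible, and assume that on $[0,t_1]$, for some $A$ independent of $\eps$,
\begin{equation}\label{boot}
\|V_a-V^0\|_{H^{m+1}(Q)}+\|W\|_{H^m(Q)}\le\beta\theta_Q+A\eps\quad\text{for all }Q.
\end{equation}
Then, for $t_0\le t_1$,
\begin{equation}\label{duh}
\|(r,v)(t_0)\|^2_{m,\eta}\le C_a\|(r,v)(0)\|^2_{m,\eta}+C\int_0^{t_0}e^{C_a\eps(t_0-t)}\|R(t)\|^2_{m,\eta^*}\,dt .
\end{equation}
\end{proposition}

\begin{proof}
For $\beta\le\min(\beta_0,1/2)$, both Proposition \ref{lin} and \eqref{chi} apply. We have $ap-1=\int_0^1(e^{\psi_a-\bar\rho^0+\tau\chi}-1)\,d\tau$, and a similar formula for $aq-1$. So by \eqref{boot}, the coefficients $\na\rho_a$, $\na u_a$, $ap-1$ and $aq-1$ in \eqref{sources} are bounded by $C\beta\theta_Q+C_a\eps$ in $H^m(Q)$. Since $\theta^2\eta^*\le\om$ and $\eps^2\eta^*\le\eps\eta$, we get
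$$\|(f,g,h)\|^2_{m,\eta^*}\le C\beta^2\|W\|^2_{m,\om}+C_a\eps\|W\|^2_{m,\eta}+C\|R\|^2_{m,\eta^*}.$$
By \eqref{chi}, we may replace $W$ by $(r,v)$ on the right. For $\beta$ small, the first term is absorbed by the damping in \eqref{linest}. Thus $dE/dt\le C_a\eps E+C\|R\|^2_{m,\eta^*}$, and we conclude by Gronwall's lemma, since $\eps t_0\le T$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We take $m=3$ and $\mu=\mu_0$. Let $V_a$ be given by Proposition \ref{app}, and choose the initial data $(r,v)(0)=0$. By \eqref{app2} and the last bound in \eqref{w1}, for every admissible $\ell$,
\begin{equation}\label{res}
\|R(t)\|^2_{3,\eta^*}\le C\int_{\R^2}\ell B^2\,dy+C_a\eps^2 .
\end{equation}

\medskip\noindent{\bf 1) Existence and pointwise bound.}
For $t_0\ge0$ and $y_0\in\R^2$, consider the admissible function
$$\ell_{t_0,y_0}(t,y)=\max\big(e^{-\mu^2|(t-t_0,\,y-y_0)|},\ \eps^4\big),$$
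and let $\eta_{t_0,y_0}$ and $\eta^*_{t_0,y_0}$ be the associated weights. The two bounds on $B$ turn \eqref{res} into
\begin{equation}\label{res2}
\|R(t)\|^2_{3,\eta^*_{t_0,y_0}}\le C\delta^2e^{-\mu^2|t-t_0|/2}+C_a\eps^2 .
\end{equation}
Define
$$N(t)=\sup_{y_0\in\R^2}\|(r,v)(t)\|_{3,\,\eta_{t,y_0}(t)} .$$
The weight $\eta_{t,y_0}(t,\cdot)$ does not depend on $t$, and lies between $\eps^4/2$ and $\eps^{-2}$. So $N$ is continuous, $N(0)=0$, and for fixed $\eps$ it controls $\|(r,v)\|_{H^3}$.

Assume that $N\le\nu$ on $[0,t_1]$, where $\nu$ is a small constant and $\delta\le\nu$. Given $t\le t_1$ and a cube $Q$, choose $y_0$ in the projection of $Q$ on the wall. Then $\eta_{t,y_0}(t)\ge c\,(e^{-\mu z_Q}+\eps^2)^{-1}$ on $Q$. In particular $\|r\|_{H^3(Q)}\le C\nu$ for all $Q$, so \eqref{chi} applies if $\nu$ is small. Together with \eqref{res2}, it gives $\|W(t)\|_{3,\eta_{t,y_0}(t)}\le C\nu$. Taking \eqref{app1} into account, we find
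\begin{equation}\label{decay}
\|V_a-V^0\|_{H^4(Q)}+\|W\|_{H^3(Q)}\le C\nu\big(e^{-\mu z_Q/2}+\eps\big)\quad\text{for all }Q.
\end{equation}
Now, \emph{every} admissible $\ell\le1$ satisfies
$$e^{-\mu z/2}\le2\theta+\eps .$$
Indeed, if $e^{-\mu z/2}>\eps$, then $\eps^2\sigma\le1$ and $\theta\ge1/2$. We can therefore fix $\nu$, depending only on $T^i$ and $M$, so that \eqref{decay} implies \eqref{boot} with $A=1$ for all such $\ell$.

We apply Proposition \ref{nonlin} with $\ell=\ell_{t_0,y_0}$ and take the supremum over $y_0$. For $t_0\le t_1$ and $\eps$ small,
$$N(t_0)^2\le C\int_0^{t_0}e^{C_a\eps(t_0-t)}\Big(\delta^2e^{-\mu^2(t_0-t)/2}+C_a\eps^2\Big)dt\le C\delta^2+C_a\eps .$$
We fix $\delta$, depending only on $T^i$ and $M$, so that $C\delta^2\le\nu^2/8$. For $\eps$ small we then have $N\le\nu/2$ on $[0,t_1]$. By continuity, $N\le\nu/2$ as long as the solution exists. Lemma \ref{local} can thus be applied repeatedly with a fixed time step, and the solution extends to $[0,T/\eps]$. The bound \eqref{decay} holds on this whole interval. By Sobolev's embedding, it gives \eqref{pointwise} with $\gamma=\mu/2$.

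\medskip\noindent{\bf 2) Rate of convergence.}
We apply Proposition \ref{nonlin} once more, with $\ell=\max(e^{-\mu^2|t-t_0|},\eps^4)\le1$. Now \eqref{res} gives
$$\|R(t)\|^2_{3,\eta^*}\le C_a\big(\eps^{-2}e^{-\mu^2|t-t_0|}+\eps^2\big),$$
and $\eta\ge1/2$ at time $t_0$. Hence $\|(r,v)(t_0)\|_{H^3}\le C_a/\eps$ by \eqref{duh}. By \eqref{app2} and \eqref{chi} with $w=1$, the same bound holds for $\chi$. With \eqref{app1}, this gives $\|V-V^0\|_{L^2}\le C_a/\eps$. Returning to the original variables multiplies $L^2$ norms by $\eps^{3/2}$. Since $\rho$ is uniformly bounded, \eqref{rate} follows. \qed

\subsection{Stability of boundary layer expansions}\label{secBL}
If the approximate solution does resolve the sheath, a single bounded weight is enough.

\begin{theorem}\label{refined}
Let $m,K\ge3$ and $\gamma_0>0$, and assume \eqref{bohm}. There is $\delta>0$, depending only on $T^i,M,m,\gamma_0$, with the following property. Suppose that a family of approximate solutions and initial errors satisfies, on $[0,T/\eps]$ and for all $Q$,
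$$\|V_a-V^0\|_{H^{m+1}(Q)}\le\delta e^{-\gamma_0z_Q}+C_a\eps,\qquad \|R\|_{H^m}\le C_a\eps^{K-1/2},\qquad \|(r,v)(0)\|_{H^m}\le C_a\eps^{K-3/2}.$$
Then, for $\eps$ small, \eqref{S} has a solution on $[0,T/\eps]$ with these initial data, and
$$\|(r,v)\|_{H^m}+\|\chi\|_{H^{m+2}}\le C_a\eps^{K-3/2}.$$
\end{theorem}

\begin{proof}
Suppose first that $(r,v)(0)\in H^{m+1}$. Take $\mu=\min(\mu_0,\gamma_0)$ and $\ell=\eps^{-2}$. Then $\theta\ge e^{-\gamma_0z}/2$ and $1/2\le\eps^2\eta\le1$. As long as $\|(r,v)\|_{H^m}\le\eps$, estimate \eqref{chi} with $w=1$ gives $\|W\|_{H^m}\le C\eps$, so \eqref{boot} holds for $\delta$ small. Since $\eta^*\le\eps^{-3}$, \eqref{duh} yields
$$\|(r,v)(t_0)\|^2_{H^m}\le C_a\Big(\|(r,v)(0)\|_{H^m}^2+\eps^{-2}\sup_t\|R\|_{H^m}^2\Big)\le C_a\eps^{2K-3}\le\eps^2/4 .$$
We conclude by continuity, Lemma \ref{local} and \eqref{chi}. For data in $H^m$, we approximate by data in $H^{m+1}$. For fixed $\eps$, the corresponding errors $W$ are bounded in $L^\infty_tH^m$ and uniformly Lipschitz from $[0,T/\eps]$ to $L^2$. A subsequence converges locally to a solution that obeys the same estimate.
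\end{proof}

The expansions of order $K$ built in \cite[Theorem 2]{GHR2} satisfy these assumptions when their leading profile has small amplitude. In the original variables, the conclusion bounds $\eps^{|\alpha|}\|\pa^\alpha(n^\eps-n_a,u^\eps-u_a,\phi^\eps-\phi_a,\eps\na(\phi^\eps-\phi_a))\|_{L^2}$ by $C_a\eps^K$ for $|\alpha|\le m$, which is \cite[Theorem 3]{GHR2}. We do not reprove the existence of these expansions, since Theorem \ref{main} does not use them.

\end{document}
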